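\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ucr}{\operatorname{ucr}}
\newcommand{\ounc}{\operatorname{ounc}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\ca}[1]{\mathcal{#1}}

\title{Optimal Uncrossed Collections of Drawings\\ in Single-Exponential Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection of drawings of a graph is \emph{uncrossed} if every edge is free of crossings in at least one of them. Hliněný and Masařík proved that the least total number of crossings in such a collection, the \emph{uncrossed crossing number}, is NP-hard to compute. They also gave a quadratic FPT algorithm for it, based on Courcelle's theorem.

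We strengthen both results. We find an optimal collection in deterministic time $2^{O(p)}n$, where $n$ is the size of the graph and $p$ bounds only the number of crossings in each single drawing. Under the Exponential Time Hypothesis, the exponent cannot be improved to $o(p)$. We also prove that the uncrossed crossing number is NP-hard to approximate within $n^{1/8-\varepsilon}$. The same holds for the least number of drawings in an optimal collection, whose complexity was open.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ is the least number of edge crossings in a drawing of a graph~$G$. Deciding whether $\crn(G)\le k$ is NP-hard~\cite{GJ}. For fixed $k$, Grohe~\cite{Grohe} gave a quadratic algorithm, and Kawarabayashi and Reed~\cite{KR} outlined a linear one. Lokshtanov et al.~\cite{LPSSXZ} later reached the time $2^{O(k\log k)}n$. Colin de Verdière and Hliněný~\cite{CH} obtained FPT algorithms for a wide range of variants, all of which ask for a single drawing.

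Hliněný and Masařík~\cite{HM} proposed to display a graph by several drawings, so that every edge can be seen without crossings in one of them.

\begin{definition}[\cite{HM}]
A collection of drawings of $G$ is \emph{uncrossed} if every edge of $G$ is uncrossed in some member. We write $\ucr_c(G)$ for the least total number of crossings in an uncrossed collection of at most $c$ drawings, or $\infty$ if there is none. The \emph{uncrossed crossing number} is $\ucr(G)=\min_c\ucr_c(G)$. The least $c$ attaining this minimum is the \emph{crossing-optimal uncrossed number} $\ounc(G)$.
\end{definition}

The two main results of~\cite{HM} are that computing $\ucr(G)$ is NP-hard, and that $\ucr_c(G)\le k$ can be decided in time $f(k)n^2$, with $f$ coming from Courcelle's theorem. The complexity of $\ounc(G)$ was left open. Later work~\cite{BHMOVW,CM,LLT} concerns the \emph{uncrossed number}, the least size of an uncrossed collection regardless of crossings, which is now known to be NP-hard~\cite{BHMOVW,LLT}. We know of no earlier improvement of the two results on $\ucr$.

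Our algorithm works with a finer parameter than the total number of crossings.

\begin{definition}
A \emph{$(c,p)$-collection} is an uncrossed collection of at most $c$ drawings, each having at most $p$ crossings. It is \emph{optimal} if no $(c,p)$-collection of the same graph has fewer crossings in total.
\end{definition}

In Theorem~\ref{thm:main} we find an optimal $(c,p)$-collection in time $2^{O(p)}n$, for every~$c$. Taking $p=k$ decides $\ucr_c(G)\le k$ in time $2^{O(k)}n$. The finer statement can be much stronger, because a collection may need $\Omega(p)$ drawings and so $\Omega(p^2)$ crossings. In Theorem~\ref{thm:eth} we show that the dependence on $p$ is optimal under the Exponential Time Hypothesis (ETH), already when $n$ is polynomial in~$p$.

In Theorem~\ref{thm:inapprox} we strengthen NP-hardness to polynomial inapproximability, for both $\ucr$ and $\ounc$. The reduction also shows that deciding $\ounc(G)\le c$ is NP-hard for every fixed $c\ge2$.

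The algorithm never handles several drawings simultaneously. We show in Section~\ref{sec:basic} that an optimal collection can be selected from a list of $2^{O(p)}$ drawings, which are computed one at a time. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:fpt} completes the algorithm.

\section{Preliminaries}

Graphs may have parallel edges, and $n$ is the number of vertices plus edges. Algorithms are deterministic and run on a RAM. We draw graphs in the sphere. Edges are simple curves that meet in finitely many transversal crossings, with no three edges crossing in one point. A drawing $D$ has $\crn(D)$ crossings, and its set of crossed edges $E^\times(D)$ has size at most $2\crn(D)$. Turning the crossings into vertices gives the \emph{planarization}~$D^\times$. To output a drawing, it suffices to know the ordered list of crossings on each edge, since a planarity test does the rest.

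An edge of \emph{weight} $w$ stands for $w$ parallel edges, and a crossing costs the product of the two weights. The two views are equivalent: parallel edges can be redrawn along the least crossed one, which does not increase the number of crossings and keeps uncrossed edges uncrossed. When at most $k$ crossings are allowed, an edge of weight greater than $k$ is \emph{heavy} and cannot be crossed. For $F\subseteq E(G)$, let $\crn(G,F)$ be the least number of crossings in a drawing that leaves $F$ uncrossed.

For $X\subseteq V(G)$, an \emph{$X$-bridge} is either an edge with both ends in $X$ (a \emph{trivial} bridge), or a component of $G-X$ together with all its incident edges. Its vertices in $X$ are its \emph{attachments}. The bridges of a cycle $C$ are the $V(C)$-bridges other than the edges of~$C$.

\section{Basic properties}\label{sec:basic}

We begin by noting that subdivided edges impose no constraint on a collection.

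\begin{proposition}\label{prop:subdiv}
Let $G'$ arise from $G$ by subdividing each edge of $E'\subseteq E(G)$ once. Suppose that we have at least two drawings of $G$, and that every edge outside $E'$ is uncrossed in one of them. Then they can be turned into an uncrossed collection of $G'$ with the same crossings. In particular, $\ucr(G')=2\crn(G)$ if $E'=E(G)$.
\end{proposition}

\begin{proof}
Put each new vertex close to one end of its edge in the first drawing, and close to the other end in the second. For the last statement, use an optimal drawing twice, and note that a nonplanar graph needs two drawings.
\end{proof}

The next notion is a version of representative families; see~\cite{FLPS}. A list $\ca R$ of drawings of $G$, each with at most $p$ crossings, is a \emph{$p$-catalogue} if it has the following property. For every $Y\subseteq E(G)$ with $|Y|\le2p$ and $\crn(G,Y)\le p$, some $D\in\ca R$ leaves $Y$ uncrossed and has $\crn(D)=\crn(G,Y)$.

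\begin{proposition}\label{prop:exchange}
If $G$ has a $(c,p)$-collection, then every $p$-catalogue contains an optimal one with at most $2p+1$ members.
\end{proposition}

\begin{proof}
If $G$ is planar, take $Y=\emptyset$. Otherwise, let $D_1,\dots,D_r$ be an inclusion-minimal optimal $(c,p)$-collection. Then $r\ge2$. Also $r\le2p+1$, since one further drawing suffices for each edge of $E^\times(D_1)$.

The set $Y=\bigcap_{j\ne i}E^\times(D_j)$ has at most $2p$ edges and is uncrossed in~$D_i$. Replacing $D_i$ by the catalogue drawing for $Y$ keeps the collection uncrossed and does not increase any number of crossings. Do this for $i=1,\dots,r$ in turn, recomputing $Y$ each time.
\end{proof}

Although there may be $n^{\Theta(p)}$ sets $Y$, a small catalogue can be found with few queries. A \emph{query} for $F\subseteq E(G)$ returns a drawing attaining $\crn(G,F)$, provided that this value is at most~$p$.

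\begin{proposition}\label{prop:catalogue}
A $p$-catalogue of size $2^{O(p)}$ can be computed using $2^{O(p)}$ queries and $2^{O(p)}n$ additional time.
\end{proposition}

\begin{proof}
For a set $U$, the universal sets of~\cite{NSS} give, in time $2^{O(p)}|U|^{O(1)}$, a family $\ca F(U)$ of $2^{O(p)}\log(|U|+2)$ subsets of $U$ with the following property. For any disjoint $A,B\subseteq U$ of size at most $2p$, some member contains $A$ and avoids~$B$.

Let $U_0=\emptyset$. In round $t=0,\dots,2p$, query every $F\in\ca F(U_t)$ and add the returned drawings to~$\ca R$. Obtain $U_{t+1}$ by adding their crossed edges to~$U_t$. Since $|U_{t+1}|\le|U_t|+2^{O(p)}\log(|U_t|+2)$, all these sets have size $2^{O(p)}$.

Let $|Y|\le2p$, and let $D^*$ attain $\crn(G,Y)\le p$. There are $2p+1$ rounds, so $Y\cap U_t=Y\cap U_{t+1}$ for some~$t$. Some $F\in\ca F(U_t)$ contains $Y\cap U_t$ and avoids $E^\times(D^*)$. The query for $F$ returns a drawing $D$ with $\crn(D)\le\crn(D^*)$. We have $E^\times(D)\subseteq U_{t+1}\setminus F$, and this set is disjoint from~$Y$.
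\end{proof}

\section{Hardness reductions}\label{sec:hard}

Both reductions arrange the graph along a heavy cycle, as do~\cite{CaM,HM}. In both, we construct a weighted graph with some \emph{special} edges, expand the weights into parallel edges, and subdivide every edge that is not special. By Proposition~\ref{prop:subdiv}, for collections of at least two drawings it then suffices to consider the weighted graph and to require only the special edges to be uncrossed somewhere.

\begin{theorem}\label{thm:inapprox}
For every $\varepsilon>0$, both $\ucr(G)$ and $\ounc(G)$ are NP-hard to approximate within $n^{1/8-\varepsilon}$, even for simple graphs. Deciding whether $\ounc(G)\le c$ is NP-hard for every fixed $c\ge2$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a simple graph with $N\ge3$ vertices, and put $t=\max\{2,\lceil\chi(\Gamma)/2\rceil\}<N$. Heavy edges will have weight~$N^6$.

Form a heavy cycle $Z$ from blocks of consecutive vertices. There is a block $(a_i,m_i,b_i)$ for each vertex $i$ of $\Gamma$, and a block $(u_{ij},u_{ji},v_{ij},v_{ji})$ for each edge~$ij$. Add the special edges $a_ib_i$, of weight~$1$. For each ordered adjacent pair $(i,j)$, add a vertex $x_{ij}$ with heavy edges to $u_{ij}$ and $v_{ij}$ and an edge of weight $1$ to~$m_i$. Finally, add $N^5$ disjoint copies of~$K_5$. After expansion and subdivision we get a simple graph $G$ of size $O(N^8)$.

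Consider a drawing with fewer than $N^6$ crossings. The heavy edges are uncrossed, so $x_{ij}$ and $x_{ji}$ lie on opposite sides of~$Z$. If $a_ib_i$ is uncrossed, then it lies on the side opposite to every $x_{ij}$, as otherwise it crosses the path $m_ix_{ij}u_{ij}$. Hence uncrossed special edges of adjacent vertices of $\Gamma$ lie on opposite sides. The vertices with uncrossed special edges therefore induce a bipartite graph. Consequently, an uncrossed collection with fewer than $N^6$ crossings has at least $t$ members, each with at least $N^5$ crossings.

Conversely, cover $V(\Gamma)$ by $t$ induced bipartite subgraphs, and make one drawing for each. Put the special edges of its two colour classes on opposite sides of~$Z$. For each of its vertices $i$, put all $x_{ij}$ on the side opposite to~$a_ib_i$. This choice extends so that $x_{ij}$ and $x_{ji}$ are always on opposite sides. Draw the heavy paths and special edges close to~$Z$. The at most $N^2$ edges $x_{ij}m_i$ can then be drawn so that they cross each other at most once, and otherwise $x_{ij}m_i$ crosses at most~$a_ib_i$. Including the copies of $K_5$, this gives at most $N^5+N^4$ crossings.

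Since $t(N^5+N^4)<(t+1)N^5\le N^6$, we conclude that
\[
tN^5\le\ucr(G)<(t+1)N^5\qquad\text{and}\qquad\ounc(G)=t.
\]
The chromatic number is NP-hard to approximate within $N^{1-\varepsilon}$ for every $\varepsilon>0$~\cite{Zuck}, and $2c$-colourability is NP-hard for $c\ge2$. Both statements follow.
\end{proof}

The second reduction allows only a linear number of crossings per drawing. Each drawing will select one vertex of a given graph through the routes of a constant number of paths.

\begin{theorem}\label{thm:eth}
Unless the ETH fails, no algorithm decides in time $2^{o(p)}n^{O(1)}$ whether a graph has a $(c,p)$-collection. This holds even for instances with $n=O(p^3)$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a graph of maximum degree $3$ on the vertices $1,\dots,M$, and let $c\ge2$. Under the ETH, one cannot decide in time $2^{o(M)}$ whether $\Gamma$ has a vertex cover of size at most~$c$~\cite{IPZ,JS}. Split $E(\Gamma)$ greedily into five matchings.

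\emph{An auxiliary plane graph.} We first build a plane graph $\Lambda$ with edge lengths. It has one \emph{module} for each matching. Number the edges of the matching by $1,2,\dots$, and let $\iota(j)$ be the number of the edge covering $j$, or $M$ if there is none. The module consists of the following.
\begin{itemize}
\item A grid with nodes $(x,y)$, where $0\le x\le M+1$ and $2\le y\le3M+1$. Horizontal edges have length $10$ and vertical edges have length~$4$.
\item For each $j$, two \emph{diagonals} of length $10$, forming the path through $(\iota(j)-1,3j-1)$, $(\iota(j),3j)$ and $(\iota(j)+1,3j+1)$.
\item Four paths with edges of length $1$: the left path $\ell_2\dots\ell_{3M+1}$, the right path $r_2\dots r_{3M+1}$, the top path $t_1\dots t_M$ and the bottom path $b_0\dots b_M$.
\item \emph{Long} edges joining $\ell_y$ to $(0,y)$ and $r_y$ to $(M+1,y)$ for all $y$. For $1\le x\le M$, long edges join $t_x$ to $(x,3M+1)$, and both $b_{x-1}$ and $b_x$ to $(x,2)$.
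\end{itemize}
Place the modules side by side, and join each $r_{3j}$ by a long edge to the node $\ell_{3j}$ of the next module. Use long edges also to join a new node $s$ to all $\ell_{3j}$ of the first module, and a new node $s'$ to all $r_{3j}$ of the last. Long edges have length $\kappa M$ for a large constant~$\kappa$.

The sixteen \emph{terminal pairs} are $(s,s')$ and, in each module, $(b_0,t_M)$, $(b_M,t_1)$ and $(\ell_2,r_{3M+1})$. All terminals lie on the outer face.

\begin{claim}\label{clm:geo}
The shortest paths between the terminal pairs are exactly the following, where $j$ and $x$ range over $1,\dots,M$.
\begin{enumerate}[(a)]
\item From $s$ to $s'$, the path follows one row $y=3j$ through all five grids.
\item From $b_0$ to $t_M$, the path follows the bottom path to $b_{x-1}$, then column $x$, then the top path. From $b_M$ to $t_1$, it follows the bottom path to $b_x$, then column $x$, then the top path.
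\item From $\ell_2$ to $r_{3M+1}$, the path traverses the grid along row $3j-1$, the two diagonals of $j$, and row $3j+1$.
\end{enumerate}
\end{claim}

\noindent\textit{Proof of the claim.}
Deleting the long edges leaves a constant number of components, each of diameter $O(M)$. The long edges connect these components in the pattern of a tree. For large $\kappa$, a shortest path thus visits only the components on the relevant tree path, each of them once.

For (a), traversing a grid costs at least $10(M+1)$. Equality in all five grids, with no edge of length $1$ used, forces the path to move right at every step in a grid, and to enter and leave in rows divisible by~$3$. A diagonal would take it to a row $3j+1$, which it could not leave.

For (b), a grid path from $(x,2)$ to $(x',3M+1)$ has length at least $4(3M-1)+6|x-x'|$. Changing the column saves at most $|x-x'|$ on the top and bottom paths. Hence the path uses a single column, and all columns give the same length.

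For (c), we minimize the length of the grid part minus its rise in the $y$-coordinate. If it has $v$ vertical edges and $d$ diagonals, this quantity is at least $10(M+1)+3v-d$, and equality excludes steps to the left. If the diagonals belong to $h$ different indices $j$, then $d\le2h$ and $v\ge h-1$. Thus $3v-d\ge-2$, with equality only for $v=0$ and $d=2$.\hfill$\diamondsuit$

\medskip
\emph{The instance.} Let $\Delta=\Theta(M)$ be the sum of the sixteen distances. Put $W=1000$ and $p=W\Delta+W-1$. Add to $\Lambda$ a node $\omega$ adjacent to all terminals, and add edges until we have a simple triangulation~$\Lambda^+$. All new edges get length $\Delta+1$.

Take the dual of $\Lambda^+$, which is $3$-connected, and give each edge $W$ times its length as weight. The cycle $Z$ around $\omega$ is heavy. We call the remaining dual edges the \emph{maze}; they form a single bridge of~$Z$. For each terminal $\tau$, subdivide the dual of $\omega\tau$ by a vertex also called~$\tau$. Join a new hub to all vertices of $Z$ by heavy edges.

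Finally, add vertices $w_1,\dots,w_5$ and sixteen paths of weight $1$, called \emph{strands}. They are $sw_1\dots w_5s'$ and, for the $i$-th module, $b_0w_it_M$, $b_Mw_it_1$ and $\ell_2w_ir_{3M+1}$. The special edge representing the $x$-th edge of a matching is the dual of $b_{x-1}b_x$ in its module. The resulting graph has size $O(M^3)$ after expansion.

\emph{Drawings select vertices.} Consider a drawing with at most $p$ crossings. The wheel formed by $Z$ and the hub is uncrossed. The maze and the union of the strands are both bridges of $Z$ with at least three attachments, so both lie in the face of the wheel bounded by~$Z$.

The maze edges crossed by a strand from $\tau$ to $\tau'$ separate the two arcs of $Z-\{\tau,\tau'\}$ in the maze. By planar duality, they include the duals of a $\tau$--$\tau'$ path in $\Lambda^+-\omega$. Crossings between the strands and the maze therefore cost at least $W\Delta$, and less than $W$ remains. Hence no two maze edges cross, the dual has its unique embedding, and every strand follows a shortest path of $\Lambda$ through its faces.

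The strand from $s$ to $s'$ selects a row $3j$. The vertex $w_i$ lies in a face whose node is common to four shortest paths. By Claim~\ref{clm:geo}(a,b), this node is in row $3j$ of the $i$-th grid. By (c), it is $(\iota(j),3j)$. So both strands in (b) use column $\iota(j)$, and together they cross the duals of all bottom edges except the $\iota(j)$-th. Thus only special edges representing edges incident with $j$ can be uncrossed.

Conversely, for any $j$ we can route the strands in this way, leaving all special edges for the edges incident with $j$ uncrossed. The strands have $36$ edges. By exchanging segments, we may assume that any two of them cross at most once. Such exchanges do not affect the crossings with the maze. As $\binom{36}2<W$, the drawing has at most $p$ crossings.

It follows that a $(c,p)$-collection exists if and only if $\Gamma$ has a vertex cover of size at most~$c$. Since $p=\Theta(M)$, the theorem follows.
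\end{proof}

\section{FPT algorithm}\label{sec:fpt}

We now come to the main result.

\begin{theorem}\label{thm:main}
Given a graph $G$ and integers $c,p$, one can in deterministic time $2^{O(p)}n$ find an optimal $(c,p)$-collection of $G$ or report that there is no $(c,p)$-collection. In particular, $\ucr_c(G)\le k$ can be decided in time $2^{O(k)}n$, and both $\ucr(G)$ and $\ounc(G)$ can be computed in time $2^{O(\ucr(G))}n$.
\end{theorem}

After Section~\ref{sec:basic}, the remaining task is to answer the queries. The algorithm of~\cite{LPSSXZ} would give Theorem~\ref{thm:main} with the time $2^{O(p\log p)}n$. To match Theorem~\ref{thm:eth}, we need the following subroutine, whose running time is the one Grohe~\cite{Grohe} conjectured for a single drawing.

\begin{theorem}\label{thm:query}
Given $G$, $F\subseteq E(G)$ and $k$, one can in time $2^{O(k)}n$ find a drawing attaining $\crn(G,F)$ or report that $\crn(G,F)>k$.
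\end{theorem}

As in~\cite{Grohe,LPSSXZ}, we reduce the treewidth and then solve the bounded-treewidth case. We present the steps in reverse order, and we assume $k\ge1$. The procedures are analysed under the stated hypotheses. If a size bound promised by the analysis is violated, the procedure reports failure. Any drawing it returns is a valid drawing with at most $k$ crossings.

\subsection{Graphs of small treewidth}

A boundary of $O(k)$ vertices could be arranged in $k^{\Theta(k)}$ ways. We exclude most of these arrangements by means of a spanning tree with small degrees.

\begin{lemma}\label{lem:tree}
Let $Q$ be a simple $3$-connected graph with $\crn(Q)\le k$. In time $O(|E(Q)|+k)$ one can find a spanning tree $T$ such that $\prod_{v\in U}\deg_T(v)!\le2^{O(|U|+k)}$ for all $U\subseteq V(Q)$.
\end{lemma}

\begin{proof}
For a set $S$ of $s\ge3$ vertices, let $Q_S$ be the simple graph obtained by contracting each component of $Q-S$. We first show that
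\begin{equation}\label{eq:sparse}
|E(Q_S)|\le\mu(s):=27\max\{s,\sqrt{ks}\}.
\end{equation}
We sample as in the probabilistic proof of the Crossing Lemma. In an optimal drawing, keep each $S$-bridge independently with probability $\rho=\min\{1,\sqrt{s/k}\}$. Turn crossings within a bridge into vertices, and remove each crossing between different bridges by adding a handle. The kept part of $Q_S$ then embeds in a surface with $\gamma$ handles, where $\gamma$ has expectation at most $\rho^2k$.

By Euler's formula, this part has at most $3s+6\gamma$ edges inside~$S$. The other edges form a bipartite graph in which every contracted vertex has degree at least $3$, so there are at most $6s+12\gamma$ of them. Taking expectations gives $\rho|E(Q_S)|\le9s+18\rho^2k$, and \eqref{eq:sparse} follows.

Start with $S=V(Q)$, and let each edge of $Q_S$ remember one corresponding edge of~$Q$. While $s\ge6$, let $S'$ arise from $S$ by removing the $\lceil s/2\rceil$ vertices of smallest degree in~$Q_S$. Add to $T$ a spanning tree of each component of $Q_S-S'$. Contract these components and discard duplicate edges, obtaining $Q_{S'}$. At the end, add a spanning tree of the last~$Q_S$. The total time is $O(\sum\mu(s))=O(|E(Q)|+k)$.

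Suppose that $v$ leaves $S$ when $|S|=s$. No edge at $v$ was chosen earlier, and all edges at $v$ chosen from then on come from the current~$Q_S$. Hence $\deg_T(v)\le4\mu(s)/s$. The last five or fewer vertices have degree $O(\sqrt k)$. The degrees are thus bounded by a constant in the rounds with $s\ge k$. Since $s$ halves in each round, the other vertices contribute at most
\[
\sum_{s<k}s\cdot O\bigl(\sqrt{k/s}\,\log(2k/s)\bigr)=O(k)
\]
to the logarithm of the product.
\end{proof}

The states of the next dynamic program are a variant of the partitioning graphs of Colin de Verdière and Magnard~\cite{CMag}.

\begin{lemma}\label{lem:dp}
If a weighted graph $G$ has treewidth $O(k)$ and $\crn(G)\le k$, then an optimal drawing can be found in time $2^{O(k)}n$.
\end{lemma}

\begin{proof}
The crossing number is additive over blocks, so let $G$ be $2$-connected and nonplanar. Suppose that a subgraph $H$ with at least two edges meets the rest of $G$ only in $x$ and $y$, and that $H+xy$ is planar. We replace $H$ by an edge whose weight is the minimum $x$--$y$ cut of $H$, capped at $k+1$. This is the non-planar core reduction~\cite{CG}. It does not affect optimal drawings with at most $k$ crossings, since $H$ can be drawn in a thin band along the new edge. It can be performed exhaustively in time $O(kn)$. We may thus assume that no such $H$ exists; in particular, $G$ is simple.

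\emph{The decomposition.} Split $G$ along its $2$-separations into cycles, bonds and simple $3$-connected graphs, linked by virtual edges~\cite{HT}. Each $3$-connected part $Q$ is a topological minor of~$G$. So we can compute for it the tree of Lemma~\ref{lem:tree} and, by~\cite{Kor}, a branch decomposition of width $O(k)$. Decompose the cycles into paths and the bonds arbitrarily. Joining the decomposition trees at the leaves of the virtual edges gives a branch decomposition of~$G$.

Each inner node defines a partition $\ca A$ of $E(G)$ into three parts, which we call \emph{colours}. Its \emph{boundary} $X$ consists of the vertices incident with at least two colours. We have $|X|=O(k)$, and either $|X|\le3$ or $X$ lies in one $3$-connected part.

\emph{Frames.} A \emph{frame} for a partition of $E(G)$ is a graph in the sphere without isolated vertices. Its faces are coloured by the parts, with different colours on the two sides of every edge. It has three kinds of vertices:
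\begin{itemize}
\item the \emph{named} vertices, one for each boundary vertex, incident with exactly the same colours as in $G$;
\item \emph{gates}, which have degree $4$, see two colours alternately, and record a weight for each of them;
\item plain vertices.
\end{itemize}
Frames are considered up to homeomorphism. To \emph{merge} two colours, we delete the edges between them and then the isolated vertices.

Fix an optimal drawing~$D$. Put a plain vertex in every face of $D^\times$ and join it to all corners of that face. Each face of the graph formed by the new edges contains exactly one edge of $D^\times$, and takes its colour. Keeping only the new edges that separate different colours gives a frame $\Pi(D,\ca A)$. Its gates are the crossings between different colours, with the weights of the crossing edges. This construction commutes with merging colours.

\begin{claim}\label{clm:frames}
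For each inner node, one can list in time $2^{O(k)}$ a set of frames of size $O(k)$ that includes $\Pi(D,\ca A)$.
\end{claim}

\noindent\textit{Proof of the claim.}
We first bound the size of $\Pi(D,\ca A)$. Every $X$-bridge of $G$ is monochromatic. At most $2k$ of them contain a crossed edge. Among the others, planarity allows at most $3|X|$ trivial ones and at most $2|X|$ with three or more attachments. None of the others is nontrivial with two attachments $x,y$. Indeed, such a bridge $H$ and an $x$--$y$ path outside it would show that $H+xy$ is planar.

Let $X'$ consist of $X$ and all crossings. Cutting an edge adds at most one bridge, so $D^\times$ has $O(k)$ $X'$-bridges. Subdivide the trivial ones, and contract the interior of every other one, deleting loops. We get a connected plane bipartite graph with $O(k)$ vertices. A corner between different colours does not lie in a face of length~$2$. By Euler's formula, the other faces have total length $O(k)$. Hence $\Pi(D,\ca A)$ has $O(k)$ edges.

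There are $2^{O(k)}$ unlabelled graphs of size $O(k)$ in the sphere, and they can be listed in that time: add edges to make them connected and use a linear-length encoding of plane maps~\cite{Turan}. The same bound holds with a constant number of marks on vertices, edges and faces. It also holds with the weights at gates, whose sum is at most~$2k$. It remains to assign the names, which is trivial if $|X|\le3$.

Otherwise, let $T_X$ be the minimal subtree containing $X$ in the tree of Lemma~\ref{lem:tree}, with the vertices of degree $2$ outside $X$ suppressed. It has at most $2|X|$ vertices. After linear preprocessing, it can be found in time polynomial in $k$ by ancestor queries~\cite{HarT}. A subdivision of $T_X$ is a subgraph of~$G$. In $D$, this subgraph has at most $k$ crossings and meets $\Pi(D,\ca A)$ only in named vertices and gates. So the union of the two is a plane graph of size $O(k)$.

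We list all unlabelled candidates for this union. In each, we read off the drawn tree by going straight at crossings, and we assign the names by trying every isomorphism to~$T_X$. There are at most $|V(T_X)|\prod_v\deg_{T_X}(v)!=2^{O(k)}$ such isomorphisms, by Lemma~\ref{lem:tree}. Finally, we erase the tree and discard the results that are not frames for~$\ca A$.\hfill$\diamondsuit$

\medskip
\emph{The recurrence.} A \emph{filling} of a frame by a colour $A$ is a drawing of the edges of $A$ in which the boundary vertices lie at their named places. Everything else lies inside the faces of colour $A$, with one exception. Each gate that sees $A$ may be traversed once, between its two $A$-corners, by an edge of the recorded weight.

Root the branch decomposition at an inner node. For the edge set $A$ below a tree edge, we store costs of fillings by $A$, indexed by frames for the partition $\{A,E(G)\setminus A\}$. If $A$ is a single edge, the existence of a filling is a reachability question in the face--gate incidence graph, and its cost is zero.

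At a node with children $A_1,A_2$, take each frame $\Pi$ from Claim~\ref{clm:frames}. For $i=1,2$, merge the two colours other than $A_i$ and look up the stored cost. The two fillings lie in differently coloured faces of $\Pi$, so they meet only in named vertices and in gates between $A_1$ and~$A_2$. Their union is a filling by $A_1\cup A_2$ of the frame obtained by merging $A_1$ with~$A_2$. Its cost is at most the sum of the two costs plus the products of the weights at these gates. We store the least such value for each resulting frame. At the root, we combine all three colours in the same way.

By induction, every stored value is an upper bound on the cost of an actual filling. Also by induction, the value stored for the frame defined by $D$ is at most the cost of $D$ restricted to~$A$. The root value is therefore $\crn(G)$.

Two frames can be compared in polynomial time, by matching the rotation systems of their components along the incidence tree of components and faces. So each node takes time $2^{O(k)}$. Tracing the gates of the chosen frames down to the leaves gives the ordered crossings on each edge.
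\end{proof}

\subsection{Reducing the treewidth}

The next step uses Baker's shifting technique~\cite{Baker}.

\begin{lemma}\label{lem:compress}
Suppose that $\crn(G)\le k$, and that we are given a set $S$ of $O(k)$ edges such that $G-S$ is planar. Then an optimal drawing of $G$ can be found in time $2^{O(k)}n$.
\end{lemma}

\begin{proof}
We merge parallel edges into weighted ones. We may assume that $G$ is connected and, after removing some edges from $S$, that $P=G-S$ is connected. Fix a plane embedding of~$P$. Let the \emph{layer} $L_i$ consist of the vertices on the outer face after deleting $L_1,\dots,L_{i-1}$. An \emph{$i$-piece} is a component of $P-(L_1\cup\dots\cup L_i)$.

We use these standard facts~\cite{Baker,Bod98}. The layers can be computed in linear time, and edges of $P$ join equal or consecutive layers. Any $h$ consecutive layers induce a graph of treewidth at most~$3h$. For an $i$-piece $K$, the graph $P[K\cap L_{i+1}]$ is connected. Moreover, $K$ lies in a face of $P[L_i]$ bounded by a cycle $C_K$, which contains all neighbours of $K$ in~$P$.

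Call the ends of edges of $S$ \emph{terminals}. Let $\pi_i$ be the partition of the terminals beyond layer $i$ according to their $i$-pieces. As $i$ grows, it changes only by losing terminals or splitting classes, and hence $O(k)$ times.

Fix an optimal drawing~$D$. An index $i$ is \emph{good} if $\pi_i=\pi_{i+3}$ and no crossed edge has an end in $L_i\cup\dots\cup L_{i+3}$. All but $O(k)$ indices are good. So for a suitable $q=O(k)$ with $q\ge4$, some residue class modulo $q$ consists of good indices. We try every residue class, and call its indices \emph{selected}.

\emph{Subproblems.} Make all edges of $P$ within a selected layer heavy. An $i$-piece $K$ is \emph{closed} if $i$ is selected and no edge of $S$ has exactly one end in~$K$. Closed pieces are nested or disjoint. For each closed piece $K$, and also for $K=V(G)$, define $G_K$ as follows.
\begin{itemize}
\item Take all edges with an end in~$K$.
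\item Join the neighbours of $K$ by a heavy cycle in their order on~$C_K$. Use one heavy edge if there are two neighbours, and nothing if there are fewer.
\item Contract each maximal closed piece $K'\subsetneq K$ to a vertex, and make the star at that vertex heavy.
\end{itemize}
These graphs have total size $O(n)$, and can be built in time $k^{O(1)}n$ by processing the layers from the inside out.

Drawings of all the $G_K$, each with at most $k$ crossings, combine into a drawing of $G$ with no additional crossings. Indeed, in the drawing of $G_{K'}$ the edges incident with $K'$ lie on one side of the heavy cycle. They are thus drawn in a disc, with the neighbours of $K'$ on its boundary in the order of~$C_{K'}$. In the drawing of $G_K$, both $C_{K'}$ and the star of $K'$ are uncrossed, so the star has the same cyclic order up to reflection. We substitute the disc for a thin neighbourhood of the star.

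Now let all selected indices be good. We obtain a drawing $D_K$ of each $G_K$ from $D$ by deleting edges and contracting uncrossed ones. For an $i$-piece $K'$, we contract $P[K'\cap L_{i+1}]$ and delete the rest of~$K'$. The heavy cycle comes from~$C_K$. All heavy edges are uncrossed, and each crossed edge survives in only one subproblem. Hence $\sum_K\crn(G_K)\le\crn(G)$. By Lemma~\ref{lem:dp}, it remains to show that every $G_K$ has treewidth $O(k)$ for this residue class.

\emph{Treewidth.} The graph $P_K=G_K-S$ is connected and inherits an embedding and layers from~$P$, with a contracted $i$-piece placed in layer $i+1$. Any $h$ consecutive layers of $P_K$ still induce a graph of treewidth at most~$3h$. We claim that, for every selected $i$ beyond the first layer of $P_K$, only $O(k)$ disjoint paths of $P_K$ join layer $i$ to layer $i+q+2$.

A vertex of $P_K$ in layer $i+q+2$ lies in an $(i+q)$-piece that is not closed, and that therefore contains a terminal. So each of the paths ends in one of the $O(k)$ many $(i+3)$-pieces with a terminal. At most $2k$ of the paths contain an edge crossed in~$D_K$. If there are too many paths, then three uncrossed ones end in the same $(i+3)$-piece~$K''$.

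Let $C_1,C_2,C_3$ be the cycles around $K''$ in layers $i+1,i+2,i+3$. They are uncrossed in~$D_K$. Shorten the three paths to paths from $C_1$ to $C_3$ within the annulus between these cycles. Each of them meets $C_2$, and $C_2$ joins consecutive ones in each of the three sectors. The cycles and paths thus form an uncrossed subgraph $Y$ with a minor $K_5-e$, whose nonadjacent branch sets are $C_1$ and~$C_3$.

The $i$-piece $K'$ containing $K''$ is not closed, since it was not contracted. So some edge $xy\in S$ has $x\in K'$ and $y\notin K'$. This edge is present in $G_K$, because $K$ contains both ends, and a contracted piece containing both would contain~$K'$. As $\pi_i=\pi_{i+3}$, we have $x\in K''$. In the embedding of $P_K$, the vertex $x$ is therefore inside $C_3$, while $y$ is outside~$C_1$. By connectivity, $xy$ extends to a path from $C_3$ to $C_1$ that is internally disjoint from~$Y$. This path does not cross $Y$ in $D_K$, which yields a planar drawing of~$K_5$. This contradiction proves the claim.

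By Menger's theorem, layers $i$ and $i+q+2$ are separated by $O(k)$ vertices of the layers $i,\dots,i+q+2$. Take such a separator for every third selected~$i$. The part between two consecutive separators occupies $O(q)$ layers, and so has treewidth $O(k)$. Add both separators to all its bags, link the resulting decompositions, and add the terminals to every bag. This gives a tree decomposition of $G_K$ of width $O(k)$.
\end{proof}

\subsection{Finding a planarizing set}

We obtain the set $S$ recursively from a graph that is smaller by a constant factor, in the spirit of Bodlaender's algorithm~\cite{Bod96}.

Let $H$ be a graph with a \emph{boundary} $B\subseteq V(H)$. A \emph{completion} is a graph $J$ that shares with $H$ no edges, and no vertices outside~$B$. An edge $e$ of $H$ is \emph{redundant} if, for every completion $J$, planarity of $J\cup(H-e)$ implies planarity of $J\cup H$. Call $(H,B)$ \emph{irreducible} if $H$ is simple and planar, all vertices outside $B$ have degree at least $3$, and no edge is redundant. The following is a subgraph analogue of the linear bound on representatives due to Baste, Sau and Thilikos~\cite{BST}.

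\begin{lemma}\label{lem:irred}
There is a constant $a$ such that every irreducible $(H,B)$ with $B\ne\emptyset$ has at most $a|B|$ edges.
\end{lemma}

\begin{proof}
Let $N(b)$ be the supremum of the number of edges over irreducible pairs with $|B|\le b$.

First, $N(b)$ is finite. Label the boundary vertices, and call two graphs equivalent if the same completions make them planar. There are finitely many classes, as planarity is MSO-definable~\cite{Cour}. Graphs with $b$ labelled roots are well-quasi-ordered by rooted minors~\cite{RS23}, so each class has finitely many minimal members. Hence $H$ has an equivalent rooted minor $H_0$ of size bounded in terms of~$b$. Let $H'\subseteq H$ be a minimal subgraph with the rooted minor~$H_0$. It has boundedly many vertices of degree at least~$3$. It lies between $H_0$ and $H$ in the minor order, so it is equivalent to~$H$. Every edge outside $H'$ is thus redundant. Therefore $H'=H$, and the degree condition bounds the size of~$H$.

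Second, $H$ has treewidth $O(\sqrt b)$. Otherwise, the planar grid theorem~\cite{RST} gives a large wall in~$H$. A plane embedding of $H$ then has $b+1$ cycles bounding disjoint discs, each with another cycle in its interior. One of these discs, bounded by $C$, has no vertex of $B$ in its interior. Let $e$ be an edge of the inner cycle. The bridge of $C$ containing $e$ is also a bridge in every $J\cup H$, and deleting $e$ leaves a bridge with the same attachments.

Now recall that a graph is planar if and only if every bridge of $C$ is planar together with $C$, and the overlap graph of the bridges is bipartite~\cite{AP}. Overlaps depend only on attachments, and $H$ is planar. So $e$ is redundant, a contradiction.

Consequently, $H$ has a separation of order $O(\sqrt b)$ in which each side has at most $2b/3$ vertices of $B$ outside the separator. Both sides are irreducible once the separator is added to their boundaries. For large $b$, this gives $N(b)\le N(b_1)+N(b_2)$ for some $b_1,b_2$ with
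\[
b/3\le b_i\le2b/3+O(\sqrt b)\qquad\text{and}\qquad b_1+b_2\le b+O(\sqrt b).
\]
Since $\sqrt{b_1}+\sqrt{b_2}\ge1.1\sqrt b$, induction yields $N(b)\le\alpha(b-\beta\sqrt b)$ for all large $b$, with suitable constants $\alpha$ and~$\beta$.
\end{proof}

Fix a large constant~$b$. A \emph{configuration} in $G$ is a subgraph of one of two kinds. The first is a pair of parallel edges, with their ends as the boundary. The second consists of all edges incident with a connected set $K$ of at most $b$ vertices, each of degree at most~$b$. Its boundary is the set of neighbours of $K$, and it is required to have a redundant edge.

In both cases there is a redundant edge, and the rest of $G$ is a completion. Configurations have bounded size, so they can be recognized by a fixed finite table. A maximal family of edge-disjoint configurations can be found greedily in linear time.

\begin{lemma}\label{lem:config}
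There are positive constants $b,\delta,m_0$ with the following property. If a loopless graph $G$ has minimum degree at least $3$, $m\ge m_0k$ edges and $\crn(G)\le k$, then every maximal family of edge-disjoint configurations has at least $\delta m$ members.
\end{lemma}

\begin{proof}
Suppose that the family is smaller. Fix an optimal drawing, and let $P$ consist of the uncrossed edges outside the family. This plane graph is simple, by maximality. Let $Z$ contain all ends of the other edges and all vertices of degree greater than~$b$. By~\cite{LT}, adding $O(m/\sqrt b)$ further vertices to $Z$ ensures that the components of $P-Z$ have at most $b$ vertices. Thus
\[
|Z|\le2b^2\delta m+4k+O(m/\sqrt b).
\]
By maximality, every nontrivial $Z$-bridge $H$ of $P$ is irreducible, with its attachments as the boundary.

Such a bridge has at least two attachments, as otherwise all its edges are redundant. Suppose that it has exactly two, $x$ and~$y$. If $H+xy$ were planar, then every edge outside a fixed $x$--$y$ path of $H$ would be redundant, and such an edge exists by the degree condition. So $H+xy$ is nonplanar. Since $P$ is planar, no other bridge has the attachments $x,y$.

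Euler's formula now bounds by $O(|Z|)$ both the number of trivial bridges and the total number of attachments of the nontrivial ones. Lemma~\ref{lem:irred} gives
\[
m\le2k+b^2\delta m+O(|Z|),
\]
where the hidden constants do not depend on~$b$. This is a contradiction if we choose $b$ large, then $\delta$ small and $m_0$ large.
\end{proof}

We can now put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Replace each edge of $F$ by $k+1$ parallel edges. It then suffices to find an optimal drawing with at most $k$ crossings. We use the following recursion.
\begin{enumerate}[i.]
\item Exhaustively delete loops and vertices of degree at most $1$, and suppress vertices of degree~$2$. These operations are easily undone in a drawing. Let $m$ edges remain.
\item If $m<m_0k$, apply Lemma~\ref{lem:compress} with $S=E(G)$ and return the result.
\item Find a maximal family of edge-disjoint configurations. Reject if it has fewer than $\delta m$ members. Otherwise, choose one redundant edge in each member, and let $R$ be the set of chosen edges.
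\item Recursively draw $G-R$, rejecting if this fails. The drawing gives a set $S'$ of at most $k$ edges such that $G-R-S'$ is planar.
\item Let $S$ consist of $S'$ and the chosen edges of the configurations that contain an edge of~$S'$. Apply Lemma~\ref{lem:compress} with this~$S$.
\end{enumerate}
Rejections are correct by Lemma~\ref{lem:config} and because $\crn(G-R)\le\crn(G)$. In the last step, $|S|\le2k$. The graph $G-S$ is planar, since the edges of $R\setminus S$ can be added back one at a time, each being redundant in a configuration whose other edges are present. The running time satisfies $T(m)\le T((1-\delta)m)+2^{O(k)}m$, so it is $2^{O(k)}n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:catalogue} and Theorem~\ref{thm:query}, we compute a $p$-catalogue $\ca R$ of size $2^{O(p)}$ in time $2^{O(p)}n$. By Proposition~\ref{prop:exchange}, we may assume $c\le2p+1$ and select the collection from~$\ca R$.

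Try every $D_1\in\ca R$ as its first member. For $Y\subseteq E^\times(D_1)$ and $j<c$, let $g(Y,j)$ be the least total number of crossings of at most $j$ drawings in $\ca R$ such that each edge of $Y$ is uncrossed in one of them. We have $g(\emptyset,j)=0$. For $Y\ne\emptyset$, we have $g(Y,0)=\infty$ and
\[
g(Y,j)=\min_{D\in\ca R}\bigl(\crn(D)+g(Y\cap E^\times(D),\,j-1)\bigr).
\]
The optimum is the least value of $\crn(D_1)+g(E^\times(D_1),c-1)$. There are at most $4^p$ sets $Y$ for each $D_1$, so this stage takes time $2^{O(p)}$.

To decide whether $\ucr_c(G)\le k$, take $p=k$. To compute $\ucr(G)$ and $\ounc(G)$, try $p=0,1,2,\dots$ with all $c\le2p+1$, until a collection with at most $p$ crossings in total is found.
\end{proof}

\section{Conclusions}

The number of drawings in an uncrossed collection affects exact and approximate computation very differently. It does not enter the running time $2^{O(p)}n$, which is optimal in $p$ under the ETH. Yet it can encode the chromatic number, and this rules out even polynomial approximation ratios with a small exponent.

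Our lower bound concerns the number $p$ of crossings per drawing. The collections in Theorem~\ref{thm:eth} have up to $\Theta(p^2)$ crossings, so we do not prove a matching bound in terms of the total number~$k$. By Proposition~\ref{prop:subdiv}, any bound excluding the time $2^{o(k)}n^{O(1)}$ for the ordinary crossing number carries over to~$\ucr$.

We have not optimized the exponent $1/8$ in Theorem~\ref{thm:inapprox}, and the true approximation threshold remains open. The constants in Theorem~\ref{thm:query} are very large, and Lemma~\ref{lem:irred} gives no explicit value for~$a$. Proposition~\ref{prop:catalogue}, however, can be combined with any exact solver for the weighted crossing number.

\end{document}
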